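# Multichannel Mesoscopic Capacitors: The Exact Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacitance of a chaotic cavity varies between samples because its density of states does. For an ideal lead, its distribution has been known explicitly for one and two open channels, and asymptotically for many. It is obtained here, through the distribution of the Wigner time delay, for every number of channels $N$ and every symmetry index $\beta>0$. The result is a single series of Tricomi functions whose coefficients follow from an elementary recursion. The series is proved to converge with a relative error that is uniform over the whole range of the variable, both tails included. It reduces to one term for $N=1,2$. For $N=3$ the generating function of its coefficients is found in closed form.

---

Charging a small conductor costs kinetic as well as electrostatic energy, since each added electron must occupy a new state. The capacitance $C_\mu$ seen from the contacts is therefore that of two elements in series: the geometric capacitance $C_e$, and a quantum capacitance proportional to the density of states [1]. When the conductor is a phase-coherent chaotic cavity, the second element is random, and $C_\mu$ has to be described by a probability distribution.

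Gopar, Mello and Büttiker [2] found this distribution for a lead with one open channel, in the orthogonal, unitary and symplectic classes ($\beta=1,2,4$). Opening the contact further adds channels one at a time. This letter gives the distribution for any number of them.

We keep the model of Ref. [2]: a cavity with mean level spacing $\Delta$ faces a macroscopic gate and is connected to a reservoir by an ideal lead, now with $N$ channels. At zero temperature and with Thomas-Fermi screening, the admittance is [1,2]

$$
g^I(\omega)=-i\omega C_\mu+\omega^2C_\mu^2R_q+\cdots,\qquad
\alpha\equiv\frac{C_\mu}{C_e}=\frac{\tau}{\tau+\eta},\qquad \eta=\frac{C_e\Delta}{Ne^2}. \tag{1}
$$

The dimensionless time delay $\tau$ and the charge relaxation resistance $R_q$ are given by the Wigner-Smith matrix $Q=-i\hbar S^\dagger\partial S/\partial E$:

$$
\tau=\frac{\Delta}{2\pi\hbar N}\,\mathrm{Tr}\,Q,\qquad R_q=\frac{\pi\hbar}{e^2}\,\frac{\mathrm{Tr}\,Q^2}{(\mathrm{Tr}\,Q)^2}. \tag{2}
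$$

Brouwer, Frahm and Beenakker [3] determined the joint law of the eigenvalues $\tau_i$ of $Q$. Put $\kappa=\beta/2$ and $a=\kappa N$. The variables $x_i=\beta\pi\hbar/(\Delta\tau_i)>0$ have the Laguerre density

$$
P(x)=\frac1Z\prod_i x_i^{a}e^{-x_i}\prod_{i<k}|x_i-x_k|^\beta,\qquad \tau=\frac\kappa N\sum_i\frac1{x_i}. \tag{3}
$$

Equations (1)–(3) are our only physical input.

The density $w(\tau)$ is thus an $(N-1)$-fold integral. It was evaluated for $N=1$ in Refs. [2,4] and for $N=2$ in Ref. [5], and its large-$N$ form was obtained by Coulomb-gas methods [6]. For other $N$, the moments and cumulants that exist are known [7], but there are only finitely many. For $\beta=2$ the Laplace transform is a Hankel determinant governed by Painlevé III [8]. The density itself has, to our knowledge, remained unknown for finite $N\ge3$; see the accounts in Refs. [9,10].

The closest work in method concerns other trace statistics. Linear differential systems for averages of elementary symmetric functions go back to Davis and Aomoto [11]. Davis applied one to Hotelling's statistic, of which $\sum_i1/x_i$ is a limiting case for $\beta=1$. Forrester and Kumar [12] obtained the conductance distribution from such a system, for integer $\beta$ and an integer Jacobi exponent. Forrester and Wei [13] treated the circular counterpart of the Laplace transform of $w$. We borrow this way of deriving differential equations. What is new here is their explicit, uniformly convergent solution for the time-delay density.

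To state the result, define

$$
A=N[a+1+\kappa(N-1)],\qquad s=\tfrac12(N-1)(1+\kappa N),
$$
$$
L=4(N-1),\qquad \lambda=A-a-1-s,\qquad \delta=a+1+\beta. \tag{4}
$$

Let $(s)_n=s(s+1)\cdots(s+n-1)$, and let $U$ be Tricomi's function,

$$
U(p,q,z)=\frac1{\Gamma(p)}\int_0^\infty e^{-zt}\,t^{p-1}(1+t)^{q-p-1}\,dt. \tag{5}
$$

*Theorem*: For every $N\ge2$, $\beta>0$ and $\tau>0$,

$$
w(\tau)=B\,\frac{e^{-\kappa N/\tau}}{\tau^{A+1}}\sum_{n=0}^\infty c_n\,(s)_n\,U\!\left(s+n,\;A-a,\;\frac{\kappa L}{N\tau}\right), \tag{6}
$$

$$
B=\frac{(2\pi)^{(N-1)/2}\sqrt N\,\kappa^A\,(L/2N)^s}{\prod_{j=0}^{N-1}\Gamma(a+1+\kappa j)}, \tag{7}
$$

with the $c_n$ given by Eqs. (10)–(13) below. If $w_M$ denotes the sum of the terms with $n\le M$, then at fixed $N$ and $\beta$

$$
\sup_{0<\tau<\infty}\left|\frac{w_M(\tau)}{w(\tau)}-1\right|=O\!\left(M^{-\delta}\ln M\right). \tag{8}
$$

The distribution of the capacitance follows from Eq. (1). For $0<\alpha<1$,

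$$
\boxed{\;p_{N,\beta,\eta}(\alpha)=B\,\frac{(1-\alpha)^{A-1}}{\eta^A\alpha^{A+1}}\;e^{-\kappa N\frac{1-\alpha}{\eta\alpha}}\sum_{n=0}^\infty c_n\,(s)_n\,U\!\left(s+n,\;A-a,\;\frac{\kappa L}{N}\,\frac{1-\alpha}{\eta\alpha}\right).\;} \tag{9}
$$

The bound (8) holds for this series too, uniformly in $\alpha$ and $\eta$. For $N=1$ one has $s=0$, and both the sum and $(L/2N)^s$ are to be read as $1$. Equations (6) and (9) then become Eqs. (7) and (8) of Ref. [2].

The coefficients are built from an array $b_{n,j}$, with $n\ge0$ and $0\le j\le N$, that starts from $b_{0,j}=1$. Write $\nabla b_{n,j}=b_{n,j+1}-b_{n,j}$ and

$$
R_{n,j}=j\,[\,s+n-(1+\kappa N)(N-j)\,]\,b_{n,j}+(N-j)(A-s-n-j)\,\nabla b_{n,j}. \tag{10}
$$

Here and below, terms with a vanishing prefactor $j$ or $N-j$ are omitted. Row $n+1$ is obtained from row $n$ by

$$
\nabla b_{n+1,j}=\frac{1}{N^3\binom{N-1}{j}}\sum_{i=0}^j\binom Ni R_{n,i}\qquad(0\le j<N), \tag{11}
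$$

$$
\sum_{i=0}^N\binom Ni R_{n+1,i}=0. \tag{12}
$$

Equation (11) fixes the new row up to an additive constant. That constant enters Eq. (12) with the nonzero coefficient $(n+1)N2^{N-1}$, so it is fixed as well. Finally,

$$
c_n=\sum_{m=0}^n\frac{L^m\,b_{m,0}}{(s)_m}\,\frac{(m-\lambda)_{n-m}}{(n-m)!}. \tag{13}
$$

Each row takes $O(N)$ arithmetic operations, and the $c_n$ are rational when $\beta$ is. The first step gives

$$
\nabla b_{1,j}=-\frac{(1+\kappa N)\,j}{2N^2},\qquad b_{1,0}=\frac{s\,[\,4A-(N-2)(1+\kappa N)-N-2\,]}{8N^2},
$$

and hence

$$
c_0=1,\qquad c_1=-\frac{(N-1)(N-2)\,[\,1+(3N-1)\kappa\,]}{2N}. \tag{14}
$$

We now prove the theorem. The idea is to remove the overall scale of the $x_i$. What remains is a function of one variable whose singularities can all be located, and which a Möbius map turns into an absolutely convergent power series.

Set

$$
G=\sum_ix_i,\qquad T=\sum_i\frac1{x_i},\qquad Y=GT,
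$$

and write Eq. (3) as $P\,d^Nx=Z^{-1}e^{-G}d\mu$. Substitute $x_i=e^{\xi+v_i}$ with $\sum_iv_i=0$. Then

$$
Y=N^2+\sum_{i<k}4\sinh^2\frac{v_i-v_k}{2}
$$

depends only on $v$. Trading $\xi$ for $T=e^{-\xi}\sum_ie^{-v_i}$ gives

$$
d\mu=\frac{dT}{T^{A+1}}\,dm(v),\qquad dm=\sqrt N\,\Big(\sum_ie^{-v_i}\Big)^{A}\prod_{i<k}\Big|2\sinh\frac{v_i-v_k}2\Big|^\beta dv, \tag{15}
$$

where $dv$ is the Euclidean measure on the hyperplane.

Let $E_j=1/(x_1\cdots x_j)$, with $E_0=1$, and let $\epsilon_j$ be the average of $(N/T)^jE_j$ over permutations of the $x_i$. It is a positive function of $v$ alone, with $\epsilon_j(0)=1$ and $\epsilon_0=\epsilon_1=1$. Denote by $H_j(y)$ the density of $Y$ under the measure $\epsilon_j\,dm$, so that $H_0=H_1$. By Eq. (15), the probability density of $T$ is

$$
W(T)=\frac1{Z\,T^{A+1}}\int_{N^2}^\infty H_0(y)\,e^{-y/T}\,dy. \tag{16}
$$

Changing variables from $T$ to $G=Y/T$ also shows that $G$ and $Y$ are independent. The variable $G$ has the gamma distribution of shape $A$, and $Y$ has density $\Gamma(A)\,y^{-A}H_0(y)/Z$.

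We first examine the $H_j$ *at the threshold* $y=N^2$. Put $u=y-N^2$ and $v=r\hat n$ with $|\hat n|=1$. Along every ray, $u$ increases from $0$ to $\infty$ with $\partial_ru>0$ for $r>0$. Hence $H_j$ is the integral over $\hat n$ of the density of $\epsilon_j\,dm$, multiplied by $r^{N-2}/\partial_ru$. In particular, it is smooth and positive for $u>0$.

Near $r=0$, the quantity $\sqrt u=\sqrt N\,r\,[1+O(r^2)]$ extends to an odd analytic function of $r$. By compactness of the sphere, it can be inverted in a disc that does not depend on $\hat n$. The integrand is then $u^{s-1}\prod_{i<k}|\hat n_i-\hat n_k|^\beta$ times a function analytic in $\sqrt u$. That function is unchanged under $(\sqrt u,\hat n)\to(-\sqrt u,-\hat n)$, so odd powers of $\sqrt u$ integrate to zero. For small $u$ we therefore have a convergent expansion

$$
H_j=D\,u^{s-1}\sum_{n=0}^\infty\frac{b_{n,j}}{(s)_n}\,u^n,\qquad b_{0,j}=1. \tag{17}
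$$

For the moment, this equation defines the $b_{n,j}$.

The constant $D$ comes from the leading approximation $u\simeq N|v|^2$:

$$
D\,\Gamma(s)=N^{A+1/2}\int e^{-N|v|^2}\prod_{i<k}|v_i-v_k|^\beta\,dv=N^{A+1/2}(2N)^{-s}(2\pi)^{(N-1)/2}\,\Pi,
$$

where $\Pi=\prod_{j=1}^N[\Gamma(1+\kappa j)/\Gamma(1+\kappa)]$. The last step is Mehta's integral with the center of mass removed. The Laguerre form of Selberg's integral gives $Z=\Pi\prod_{j=0}^{N-1}\Gamma(a+1+\kappa j)$; see Ref. [14] for both. Thus

$$
\frac{D\,\Gamma(s)}{Z}=\frac{(2\pi)^{(N-1)/2}N^{A+1/2}(2N)^{-s}}{\prod_{j=0}^{N-1}\Gamma(a+1+\kappa j)}. \tag{18}
$$

Next we derive *differential equations* for the $H_j$. Write $[F]=\int F\,d\mu$, and let $\varphi(G,T)$ be smooth with compact support in $G,T>0$. This confines $x$ to a compact part of the open orthant, so there are no boundary terms.

For $1\le j\le N$, multiply the density of $\mu$ by $x_1E_j\varphi$, differentiate with respect to $x_1$, and integrate. The factor $x_1E_j$ does not depend on $x_1$. The Vandermonde factor produces the terms $\beta x_1E_j/(x_1-x_i)$, which are integrable because $\beta>0$. After symmetrizing in $x_1$ and $x_i$, each term with $2\le i\le j$ becomes $\kappa E_j$, and each term with $i>j$ vanishes. We obtain

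$$
\big(a+\kappa(j-1)\big)[E_j\varphi]+[E_{j-1}\partial_G\varphi]-[x_1^{-1}E_j\,\partial_T\varphi]=0. \tag{19}
$$

The last bracket can be eliminated, since by symmetry

$$
[TE_j\,\partial_T\varphi]=j\,[x_1^{-1}E_j\,\partial_T\varphi]+(N-j)[E_{j+1}\partial_T\varphi].
$$

By Eq. (15), $[E_j\varphi]=\int\varphi\,\rho_j\,dG\,dT$ with $\rho_j=N^{-j}T^{j-A}H_j(GT)$. Setting $d_j=j[a+\kappa(j-1)]$, we find

$$
\partial_T(T\rho_j)+d_j\rho_j=j\,\partial_G\rho_{j-1}+(N-j)\,\partial_T\rho_{j+1}.
$$

In terms of $y>N^2$ this reads

$$
\Big(y\frac d{dy}+1+j-A\Big)\Big[H_j-\Big(1-\frac jN\Big)H_{j+1}\Big]+d_jH_j=jN\,H_{j-1}'. \tag{20}
$$

With $H_0=H_1$, these are $N$ equations for $H_1,\dots,H_N$. Equation (20) also holds, trivially, for $j=0$.

Insert Eq. (17) into Eq. (20) and collect the coefficient of $u^{s+n-1}$. Using the value of $A$ in Eq. (4), the result is

$$
N^2\big[(N-j)\nabla b_{n+1,j}-j\,\nabla b_{n+1,j-1}\big]=R_{n,j},\qquad 0\le j\le N. \tag{21}
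$$

After multiplication by $\binom Nj$, the left side becomes

$$
N^3\Big[\tbinom{N-1}{j}\nabla b_{n+1,j}-\tbinom{N-1}{j-1}\nabla b_{n+1,j-1}\Big],
$$

which telescopes. The partial sums give Eq. (11). The full sum gives $\sum_i\binom NiR_{n,i}=0$ for every $n$, which is Eq. (12). The coefficient quoted after Eq. (12) follows from $\sum_ii\binom Ni=N2^{N-1}$ and $\sum_ii(N-i)\binom Ni=N(N-1)2^{N-2}$. The two definitions of $b_{n,j}$ therefore agree.

We now locate the *singular points* of the system (20). Suppose that $y\ne0$ and that the matrix multiplying the derivatives has a null vector $(z_1,\dots,z_N)$. Put $z_0=z_1$ and $z_j=(N/\sqrt y)^j\,\tilde z_j$. Then

$$
(N-j)\,\tilde z_{j+1}+j\,\tilde z_{j-1}=\sqrt y\;\tilde z_j,\qquad 0\le j\le N.
$$

This is the eigenvalue problem of the Ehrenfest urn. Its eigenvalues are $N-2k$, with eigenvectors given by $\sum_j\binom Nj\tilde z_jt^j=(1+t)^{N-k}(1-t)^k$, for $k=0,\dots,N$. The finite singular points thus lie among $y=0$ and $y=(N-2k)^2$.

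Apart from the threshold, all of them lie on the half-line $y\le(N-2)^2=N^2-L$. At the threshold, $u^{1-s}H_j$ is analytic by Eq. (17). Hence $u^{1-s}H_j$ continues to a single-valued analytic function in the $u$ plane cut along $(-\infty,-L]$. The map $\zeta=u/(u+L)$ sends this cut plane onto $\mathbb C\setminus[1,\infty)$, and the physical range $u>0$ onto $0<\zeta<1$. Define $\Phi$ by

$$
H_0=D\,u^{s-1}(1+u/L)^\lambda\,\Phi(\zeta). \tag{22}
$$

Then $\Phi$ is analytic in $\mathbb C\setminus[1,\infty)$ and positive on $[0,1)$. Substituting $u=L\zeta/(1-\zeta)$ in Eq. (17) gives $\Phi=\sum_nc_n\zeta^n$, with the $c_n$ of Eq. (13).

The size of the $c_n$ is set by the behavior *at infinity*, that is, at $\zeta=1$. The functions $f_j=y^{-A}H_j$ obey

$$
\Big(y\frac d{dy}+1+j\Big)\Big[f_j-\Big(1-\frac jN\Big)f_{j+1}\Big]+d_jf_j=\frac{jN}{y}\Big(y\frac d{dy}+A\Big)f_{j-1}.
$$

For the vector $f=(f_1,\dots,f_N)$ this has the form $yf'=(J_0+J_1/y+\cdots)f$, convergent for large $|y|$. The matrix $J_0$ is upper triangular, with eigenvalues $-\ell_j$, where

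$$
\ell_j=1+j\,[a+1+\kappa(j-1)],\qquad j=1,\dots,N.
$$

These numbers increase strictly, with $\ell_1=a+2$ and $\ell_2=\ell_1+\delta$.

Infinity is thus a regular singular point. There, every solution is a finite sum of terms $y^{-\ell}(\ln y)^k$ multiplied by convergent series in $1/y$ [15]. Write it as $\sum_\ell y^{-\ell}P_\ell(\ln y)$, with vector polynomials $P_\ell$. The system requires

$$
P_\ell'-(\ell+J_0)P_\ell=\sum_{m\ge1}J_mP_{\ell-m}.
$$

If $\ell$ is not one of the $\ell_j$, then $P_\ell$ has the same degree as the right side and vanishes with it. If $\ell=\ell_j$, its degree is larger by at most one, because the eigenvalues are simple. (The zero polynomial is assigned degree $-1$.) Below the exponent $\ell_2$ there are therefore only the powers $y^{-a-2-m}$, $m=0,1,\dots$, without logarithms. At $\ell_2$ there is at most one logarithm.

The value of $\lambda$ was chosen so that $y^{A-a-2}u^{1-s}(1+u/L)^{-\lambda}$ is analytic at infinity. Since $y=(N-2)^2+L/(1-\zeta)$, we conclude that, as $\zeta\to1$ in the cut plane,

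$$
\Phi(\zeta)=\text{polynomial}+O\big(|1-\zeta|^\delta\,\big|\ln|1-\zeta|\big|\big). \tag{23}
$$

The transfer theorem of Flajolet and Odlyzko [16] states that a function analytic in $\mathbb C\setminus[1,\infty)$ and bounded near $\zeta=1$ as in this remainder has Taylor coefficients $O(n^{-1-\delta}\ln n)$. Hence

$$
c_n=O(n^{-1-\delta}\ln n), \tag{24}
$$

and the series for $\Phi$ converges absolutely and uniformly on $[0,1]$.

To control the relative error we also need $\Phi(1)>0$. We compute this number by letting $p\uparrow a+1$ in $\langle T^p\rangle$. Independence of $G$ and $Y$ gives $\langle T^p\rangle=\langle Y^p\rangle\,\Gamma(A-p)/\Gamma(A)$. By Eqs. (22) and (23),

$$
(a+1-p)\langle T^p\rangle\;\longrightarrow\;\frac DZ\,\Gamma(A-a-1)\,L^{-\lambda}\,\Phi(1).
$$

On the other hand, fix a small $\varepsilon>0$. Ordering the $x_i$ shows that

$$
\Big|T^p-\sum_ix_i^{-p}\Big|\le\text{const}\sum_{i\ne k}x_i^{\varepsilon-p}x_k^{-\varepsilon},
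$$

and the mean of the right side stays bounded as $p\uparrow a+1$. The limit above is therefore the constant $K$ in the form $Kx^a$ taken by the mean density of the $x_i$ as $x\to0$. Setting $x_1=0$ in the remaining factors of Eq. (3) leaves a Laguerre integral with $N-1$ variables and exponent $a+\beta$. This gives

$$
K=\frac{N\,\Gamma(1+\kappa)\,\Gamma(a+1+\kappa N)}{\Gamma(a+1)\,\Gamma(a+1+\kappa)\,\Gamma(1+\kappa N)},\qquad
\Phi(1)=\sum_nc_n=\frac{KZL^\lambda}{D\,\Gamma(A-a-1)}>0. \tag{25}
$$

So $\Phi$ has a positive minimum $\Phi_{\min}$ on $[0,1]$.

It remains to insert Eq. (22) into Eq. (16):

$$
W(T)=\frac DZ\,\frac{e^{-N^2/T}}{T^{A+1}}\int_0^\infty u^{s-1}\Big(1+\frac uL\Big)^\lambda\,\Phi\Big(\frac u{u+L}\Big)\,e^{-u/T}\,du. \tag{26}
$$

Uniform convergence allows integration term by term. By Eq. (5), the term $\zeta^n$ contributes $L^s\,\Gamma(s+n)\,U(s+n,A-a,L/T)$ to the integral. With Eq. (18) and $T=N\tau/\kappa$, this yields Eqs. (6) and (7). The weight multiplying $\Phi$ in Eq. (26) is positive, so for every $\tau$

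$$
\left|\frac{w_M(\tau)}{w(\tau)}-1\right|\le\frac1{\Phi_{\min}}\sum_{n>M}|c_n|.
$$

Together with Eq. (24), this is Eq. (8), and the proof is complete.

The proof used only $a>-1$, not the value $a=\kappa N$. Equations (6)–(8) therefore also give the density of the rescaled trace of any inverse $\beta$-Wishart matrix with identity covariance.

Two cases can be solved further, and they check the general formulas. For $N=2$ we have $H_2=4H_0/y$, and Eq. (20) becomes a single first-order equation. Its solution is $H_0\propto u^{s-1}(1+u/4)^\lambda$, so $\Phi=1$ and

$$
w(\tau)=B\,\tau^{-3\beta-3}\,e^{-\beta/\tau}\,U\Big(\frac{\beta+1}2,\;2\beta+2,\;\frac\beta\tau\Big).
$$

This is the result of Ref. [5].

For $N=3$, the function $\Phi$ can be found without the differential equations. Fix $G=1$ and use as variables $\sigma=x_1x_2x_3$ and $y$, the second elementary symmetric function being $y\sigma$. The density of $Y$ is then proportional to $\int\sigma^{a+1}\mathcal D^{\kappa-1/2}d\sigma$. The integral runs over the region where the discriminant

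$$
\mathcal D=\sigma\,[-4y^3\sigma^2+(y^2+18y-27)\sigma-4]
$$

is positive. Put $\sigma=y^{-3/2}e^\phi$, $\nu=A/3$ and $\cosh\chi=(y^2+18y-27)/(8y^{3/2})$. Then $\mathcal D=8y^{3/2}\sigma^2(\cosh\chi-\cosh\phi)$, and

$$
H_0\propto y^{\frac32(\nu+\kappa-\frac12)}\int_0^\chi\cosh(\nu\phi)\,(\cosh\chi-\cosh\phi)^{\kappa-1/2}\,d\phi.
$$

This is the Mehler-Dirichlet integral for a Legendre function [17]. It is proportional to

$$
(\sinh\chi)^{2\kappa}\;{}_2F_1\Big(\frac{\kappa-\nu}2+\frac14,\;\frac{\kappa+\nu}2+\frac14;\;\kappa+1;\;-\sinh^2\chi\Big),
$$

where $\sinh^2\chi=(y-1)(y-9)^3/(64y^3)$. Substituting $y=(9-\zeta)/(1-\zeta)$ and $a=3\kappa$ gives

$$
\Phi(\zeta)=X^{\beta+1/4}\;{}_2F_1\Big(-\beta-\frac14,\;\frac{3\beta}2+\frac34;\;\frac\beta2+1;\;-\frac{64\,\zeta^3}{729\,X}\Big),\qquad X=(1-\zeta)\Big(1-\frac\zeta9\Big)^3. \tag{27}
$$

Its linear coefficient is $-(4\beta+1)/3$, in agreement with Eq. (14). For $\beta=1$ the hypergeometric function equals $\sinh(\nu\chi)/(\nu\sinh\chi)$ with $\nu=7/2$. It follows that $\Phi(1)=\frac27(16/27)^{5/2}$, which is the value required by Eq. (25).

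Knowledge of $w$ also fixes the mean dissipation at a given capacitance. In Eq. (19) take $j=1$ and $\varphi=e^{-G}\psi(T)$, with $\psi$ smooth and compactly supported; the exponential removes the boundary terms at large $G$. This gives

$$
\Big\langle\psi'(T)\sum_ix_i^{-2}\Big\rangle=\big\langle(aT-N)\,\psi(T)\big\rangle.
$$

Integrating once, and using $\sum_ix_i^{-2}\le T^2$ to fix the constant at $T=0$, we obtain

$$
\langle R_q\,|\,\tau\rangle=\frac{\pi\hbar}{e^2}\;\frac{\kappa}{\tau^2w(\tau)}\int_0^\tau(1-N\tau')\,w(\tau')\,d\tau'. \tag{28}
$$

For $N=1$ this is the universal value $\pi\hbar/e^2$ [1].

In summary, Eq. (9) gives the capacitance distribution of an ideally coupled chaotic cavity for any number of channels and in all three symmetry classes. It rests on the time-delay density (6), whose first term contains the known results for one and two channels. Truncating the series leaves a relative error that tends to zero uniformly, so the same formula covers typical samples and rare ones. For $N\ge4$ the coefficients are given by a recursion rather than in closed form. The constant in Eq. (8) depends on $N$, so for very large $N$ the asymptotic results of Ref. [6] remain the convenient description. The full joint distribution of $C_\mu$ and $R_q$ at general $N$ is not obtained here.

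---

[1] M. Büttiker, J. Phys.: Condens. Matter **5**, 9361 (1993); M. Büttiker, H. Thomas and A. Prêtre, Phys. Lett. A **180**, 364 (1993).

[2] V. A. Gopar, P. A. Mello and M. Büttiker, Phys. Rev. Lett. **77**, 3005 (1996); cond-mat/9605016.

[3] P. W. Brouwer, K. M. Frahm and C. W. J. Beenakker, Phys. Rev. Lett. **78**, 4737 (1997).

[4] Y. V. Fyodorov and H.-J. Sommers, Phys. Rev. Lett. **76**, 4709 (1996).

[5] D. V. Savin, Y. V. Fyodorov and H.-J. Sommers, Phys. Rev. E **63**, 035202(R) (2001).

[6] C. Texier and S. N. Majumdar, Phys. Rev. Lett. **110**, 250602 (2013); A. Grabsch and C. Texier, EPL **109**, 50004 (2015).

[7] F. Mezzadri and N. J. Simm, Commun. Math. Phys. **324**, 465 (2013); M. Novaes, EPL **139**, 21001 (2022).

[8] Y. Chen and A. Its, J. Approx. Theory **162**, 270 (2010); D. Dai, P. J. Forrester and S.-X. Xu, arXiv:1909.07634.

[9] A. Grabsch, D. V. Savin and C. Texier, J. Phys. A **51**, 404001 (2018).

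[10] Y. V. Fyodorov and D. V. Savin, arXiv:2606.10957.

[11] A. W. Davis, Ann. Math. Statist. **39**, 815 (1968); K. Aomoto, SIAM J. Math. Anal. **18**, 545 (1987).

[12] P. J. Forrester and S. Kumar, arXiv:2011.00787.

[13] P. J. Forrester and F. Wei, arXiv:2508.20797.

[14] P. J. Forrester, *Log-Gases and Random Matrices* (Princeton, 2010), Sec. 4.7.

[15] E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, 1955), Ch. 4.

[16] P. Flajolet and A. Odlyzko, SIAM J. Discrete Math. **3**, 216 (1990).

[17] *NIST Handbook of Mathematical Functions* (Cambridge, 2010), Secs. 14.3, 14.12 and 15.8.
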